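# A supermartingale proof of large deviations for self-intersection local times of stable random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castell, Laurent and Mélot determined the exponential moments and upper tails of the $p$-fold self-intersection local time of a symmetric $\alpha$-stable random walk on $\mathbb Z^d$ when $p(d-\alpha)<d$. We give a short proof of their theorem in its full range of parameters and scales. The main step is a finite-time inequality, valid for every symmetric walk, which comes from one explicit supermartingale. The proof uses no isomorphism theorem, Gaussian concentration, compactification or local limit theorem. It also removes the heat kernel hypothesis of the original theorem.

## 1. Introduction

### 1.1 The theorem

Let $\mu$ be a symmetric probability measure on $\mathbb Z^d$. Let $X$ be the continuous-time walk, started at $0$, with generator
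$$Af(x)=\sum_z\mu(z)\big(f(x+z)-f(x)\big).$$
Its local times are $l_t(x)=\int_0^t\mathbf 1_{\{X_s=x\}}\,ds$. Fix a real $p>1$, and put $q=p/(p-1)$ and $I_t=\sum_x l_t(x)^p$.

We write $\|\cdot\|_m$ for the norm of $\ell^m(\mathbb Z^d)$ and $\|\cdot\|_{L^m}$ for that of $L^m(\mathbb R^d)$. Fourier transforms on both spaces use the kernel $e^{-2\pi i x\cdot\omega}$. Test functions are real-valued. Set $Q=[-\frac12,\frac12]^d$ and
$$\psi=1-\hat\mu,\qquad \mathcal E(h)=-\langle h,Ah\rangle=\int_Q\psi\,|\hat h|^2\,d\omega .$$
Our hypothesis is that, for some $\alpha\in(0,2]$ and $\sigma>0$,
$$\psi(\omega)\sim\sigma|\omega|^\alpha\ \text{ as }\omega\to0,\qquad \psi>0\ \text{ on }Q\setminus\{0\}.\tag{S}$$
Since $\psi$ is continuous, (S) gives a constant $c>0$ with
$$\psi(\omega)\ge c|\omega|^\alpha\quad\text{on }Q.\tag{1}$$

Put $\nu=d/(\alpha q)$. The subcritical condition $p(d-\alpha)<d$ says that $\nu<1$. In that case define
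$$\mathcal D(g)=\sigma\int_{\mathbb R^d}|\omega|^\alpha|\hat g|^2\,d\omega,\qquad \chi=\inf\{\mathcal D(g):\|g\|_{L^2}=\|g\|_{L^{2p}}=1\},\qquad \rho=\frac{\chi^\nu}{\nu^\nu(1-\nu)^{1-\nu}} .$$
For $\sigma=1$ these are the constants $\chi_{\alpha,d,p}$ and $\rho_{\alpha,d,p}$ of [CLM].

**Theorem 1.** *Assume (S) and $d<\alpha q$. Then $0<\chi<\infty$. Let $\beta_t\to\infty$ satisfy*
$$\beta_t^\alpha\ll t\ \text{ if }d<\alpha,\qquad \beta_t^d\ll t/\log t\ \text{ if }d=\alpha,\qquad \beta_t^d\ll t\ \text{ if }d>\alpha .$$
*Then, for every $\theta\ge0$,*
$$\lim_{t\to\infty}\frac{\beta_t^\alpha}{t}\log\mathbb E\exp\big(\theta\beta_t^{d/q-\alpha}\|l_t\|_p\big)=\Big(\frac\theta\rho\Big)^{\frac{\alpha q}{\alpha q-d}},\tag{2}$$
$$\lim_{t\to\infty}\frac{\beta_t^\alpha}{t}\log\mathbb P\big(I_t\ge\theta\,t^p\beta_t^{-d(p-1)}\big)=-\chi\,\theta^{\frac{\alpha}{d(p-1)}} .\tag{3}$$

Castell, Laurent and Mélot [CLM, Theorem 1] proved (2) and (3) under four hypotheses:

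- (H1) $\mu$ is symmetric.
- (H2) $(2\pi t^{-1/\alpha}X_{st})_{s\le1}$ converges in law to the stable process whose characteristic function at time $1$ is $e^{-|\xi|^\alpha}$.
- (H3) $|\hat\mu(\omega)|=1$ only for $\omega\in\mathbb Z^d$.
- (H4) $\mathbb P(X_t=x)\le\kappa\min(t^{-d/\alpha},\,t|x|^{-d-\alpha})$ for some constant $\kappa$ and all $t>0$ and $x$.

Hypotheses (H1)–(H3) already imply (S) with $\sigma=1$. Indeed, the characteristic function of $2\pi t^{-1/\alpha}X_t$ is $\exp(-t\psi(t^{-1/\alpha}\xi))$. Weak convergence implies locally uniform convergence of characteristic functions, so $t\psi(t^{-1/\alpha}\xi)\to1$ uniformly on $|\xi|=1$. This is the first half of (S), and (H3) gives the second. Thus Theorem 1 contains their theorem.

### 1.2 Previous proofs

In dimension one, the asymptotics are due to Chen and Li [CL] for $\alpha=2$, and to Chen, Li and Rosen [CLR] for $\alpha>1$. Chen's monograph [Ch] treats $p=\alpha=2$ in dimensions two and three. For simple random walk, Becker and König [BK] covered a restricted range of exponents and scales, and Laurent [L2] covered the whole subcritical range. König [K] surveys the methods. The recent work of Park [P] develops exponential approximation and compactification for the related Brownian problems.

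To my knowledge, the only earlier proof covering all $\alpha$, $d$, $p$ and $\beta_t$ above is that of [CLM], which builds on a method of Castell [C]. Its upper bound folds the walk onto a torus and stops it at an exponential time. Eisenbaum's isomorphism theorem then transfers the problem to a Gaussian field, where Gaussian concentration applies. Two successive limits of variational problems identify the constant. The lower bound uses a local limit theorem and the functional limit theorem.

### 1.3 What is new

For $\lambda>0$, define a Sobolev constant and a diagonal Green function by
$$K_\lambda=\inf_{0\ne h\in\ell^2}\frac{\lambda\|h\|_2^2+\mathcal E(h)}{\|h\|_{2p}^2},\qquad G_\lambda=(\lambda-A)^{-1}(x,x)=\int_Q\frac{d\omega}{\lambda+\psi(\omega)} .$$
We have $\lambda\le K_\lambda\le\lambda+1$, by $\|h\|_{2p}\le\|h\|_2$ and by taking $h=\delta_0$.

**Theorem 2.** *Let $\mu$ be any symmetric probability measure on $\mathbb Z^d$, and let $p>1$. For all $\lambda,t>0$ and $\varepsilon\in(0,1)$,*
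$$\log\mathbb E\exp\big((1-\varepsilon)^2K_\lambda\|l_t\|_p\big)\le\lambda t+2K_\lambda\,t^{1/p}\Big(\frac{(p-1)G_\lambda}{\varepsilon^2}\Big)^{1/q},\tag{4}$$
$$\log\mathbb E\exp\big(K_\lambda\|l_t\|_p\big)\ge\lambda t .\tag{5}$$

The main contribution is inequality (4) and its direct proof in Section 2. Inequality (5) takes a few lines (Section 3). Both hold on the whole lattice, so no infinite-volume limit is needed. What remains is the asymptotic behaviour of $K_\lambda$, which we obtain by a short sampling argument (Section 4). Theorem 1 follows in Section 5, without (H4).

### 1.4 Tools and credits

Besides elementary Hilbert space and Fourier theory, we use four textbook facts.

1. **Feynman–Kac formula.** For bounded $V$, $e^{t(A+V)}(x,y)=\mathbb E_x[e^{\langle V,l_t\rangle};X_t=y]$.
2. **Compensation formula** for the Poisson process of jumps [B, §O.5]. Suppose $F_s(y)$ is bounded by a constant and, for each $y$, is adapted and continuous in $s$. Then
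$$\mathbb E\sum_{0<s\le t}\big(F_s(X_s)-F_s(X_{s-})\big)=\mathbb E\int_0^t(AF_s)(X_s)\,ds .$$
3. **Hausdorff–Young inequality.** For $m\ge2$, $\|g\|_{L^m}\le\|\hat g\|_{L^{m/(m-1)}}$.
4. **Gärtner–Ellis theorem** [DZ, Theorem 2.3.6]. Suppose $v_t\to\infty$ and $v_t^{-1}\log\mathbb Ee^{\theta v_tY_t}\to\Lambda(\theta)$ for all real $\theta$, with $\Lambda$ finite and differentiable. Then $Y_t$ satisfies the large deviation principle with speed $v_t$ and rate function $\Lambda^*(y)=\sup_\theta(\theta y-\Lambda(\theta))$. As in [CLM], this serves only to pass from (2) to (3).

Our supermartingale is a version of the Donsker–Varadhan martingale [DV] in which the test function depends on the past. Related devices appear in the study of self-interacting diffusions [BLR], in the martingale proof of the Ray–Knight identity [ST], and in potential-based online prediction [CBL]. Torus versions of $K_\lambda$ and $G_\lambda$ appear in [C, CLM], and Fourier interpolation is used in [CLM]. The use of Hölder's and Jensen's inequalities for the lower bound follows [CL].

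## 2. Proof of the upper bound (4)

The idea is as follows. The derivative of $\|l_s\|_p$ is $f_s(X_s)$, where $f_s=(l_s/\|l_s\|_p)^{p-1}$ is a unit vector of $\ell^q$. If $f_s$ were a fixed potential, a Feynman–Kac supermartingale would give the bound. The potential does move, but it increases only at the site the walk occupies, and there at relative rate at most $(p-1)/l_s(X_s)$. The effect of changing a potential at one site is controlled by $G_\lambda$. So the motion costs little once we ignore local times below a large multiple of $G_\lambda$.

Fix $\lambda,t,\varepsilon$ and set
$$H=\lambda-A,\qquad \gamma=(1-\varepsilon)K_\lambda,\qquad b=\frac{(p-1)G_\lambda}{\varepsilon^2},\qquad r=t^{1/p}b^{1/q}.$$

**Step 1: a fixed potential.** Let $V\ge0$ be finitely supported, with $\|V\|_q\le\gamma$. By Hölder's inequality and the definition of $K_\lambda$,
$$\langle h,Vh\rangle\le\gamma\|h\|_{2p}^2\le(1-\varepsilon)\langle h,Hh\rangle .$$
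Thus $H-V\ge\varepsilon H\ge\varepsilon\lambda$ as bounded self-adjoint operators on $\ell^2$. Inversion reverses the order of positive operators, so $R=(H-V)^{-1}$ satisfies $R\le\varepsilon^{-1}H^{-1}$. Also $R=\int_0^\infty e^{-\lambda s}e^{s(A+V)}ds$ has nonnegative entries, by the Feynman–Kac formula. Hence
$$R(x,y)\ge0,\qquad R(x,x)\le G_\lambda/\varepsilon .\tag{6}$$

Define
$$u(x)=1+\sum_yR(x,y)V(y).$$
Then $1\le u\le1+\|V\|_2/(\varepsilon\lambda)$, and $(H-V)u=(\lambda-V)+V=\lambda$. In particular,
$$Au\le(\lambda-V)u .\tag{7}$$

Suppose now that $V$ is a $C^1$ function of time, with support in a fixed finite set. Then $u-1$ is $C^1$ with values in $\ell^2$. Differentiating $(H-V)u=\lambda$ gives $(H-V)\dot u=\dot Vu$, that is,
$$\dot u(x)=\sum_yR(x,y)\,u(y)\,\dot V(y).\tag{8}$$

**Step 2: a potential that follows the local times.** For $0\le s\le t$ put
$$N_s=\big(r^p+\|l_s\|_p^p\big)^{1/p},\qquad V_s(y)=\gamma\,\frac{\big(l_s(y)^{p-1}-b^{p-1}\big)_+}{N_s^{p-1}} .$$
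Since $\|l_s^{p-1}\|_q=\|l_s\|_p^{p-1}$, we have $\|V_s\|_q\le\gamma$. Moreover $V_s$ is supported on at most $t/b$ sites. Let $u_s$ be the function that Step 1 associates with $V_s$. As $V_0=0$, we have $u_0\equiv1$.

Almost surely the walk makes finitely many jumps in $[0,t]$. So $N_s$, $V_s$ and $u_s$ are continuous in $s$, and they are $C^1$ except at finitely many times. These are the jump times and the times at which some local time first reaches $b$.

Fix any other time $s$ and write $x=X_s$. Then
$$\dot N_s=\big(l_s(x)/N_s\big)^{p-1}.$$
Since $N_s\ge r$ and $(b/r)^{p-1}=r/t$,
$$V_s(x)\ge\gamma\dot N_s-\gamma r/t .\tag{9}$$
The denominator of $V_s$ increases, and the numerator changes only at $x$. Therefore $\dot V_s(y)\le0$ for $y\ne x$, and
$$\dot V_s(x)\le\gamma(p-1)\frac{l_s(x)^{p-2}}{N_s^{p-1}}\mathbf 1_{\{l_s(x)>b\}}\le\frac{\gamma(p-1)}{b}\,\dot N_s .$$
Inserting this in (8) and using (6), we get
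$$\dot u_s(x)\le\frac{G_\lambda}{\varepsilon}\cdot\frac{\gamma(p-1)}{b}\,\dot N_s\,u_s(x)=\varepsilon\gamma\dot N_s\,u_s(x).$$
Together with (7) and (9), this gives
$$(\dot u_s+Au_s)(X_s)\le\Big(\lambda+\frac{\gamma r}{t}-(1-\varepsilon)\gamma\dot N_s\Big)u_s(X_s).\tag{10}$$

**Step 3: the supermartingale.** Define
$$F_s(y)=u_s(y)\exp\Big((1-\varepsilon)\gamma(N_s-r)-\Big(\lambda+\frac{\gamma r}{t}\Big)s\Big).$$
Then $F_0\equiv1$, and (10) says that $\dot F_s(X_s)\le-(AF_s)(X_s)$. Hence
$$F_t(X_t)-1\le\sum_{0<s\le t}\big(F_s(X_s)-F_s(X_{s-})\big)-\int_0^t(AF_s)(X_s)\,ds .$$
For each $y$, the process $F_s(y)$ is adapted and continuous. It is bounded by a deterministic constant independent of $y$, because $N_s\le r+t$ and $\|V_s\|_2\le\gamma\sqrt{t/b}$. By the compensation formula the right side has mean zero, so $\mathbb EF_t(X_t)\le1$.

Finally $u_t\ge1$ and $N_t\ge\|l_t\|_p$, so
$$\log\mathbb E\exp\big((1-\varepsilon)\gamma\|l_t\|_p\big)\le\lambda t+2\gamma r .$$
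This implies (4). ∎

## 3. Proof of the lower bound (5)

Let $\gamma>K_\lambda$. Choose $h$ with $\|h\|_2=1$ and $\gamma\|h\|_{2p}^2-\mathcal E(h)\ge\lambda$. The potential $V=\gamma\,(|h|/\|h\|_{2p})^{2p-2}$ satisfies
$$\|V\|_q=\gamma,\qquad\langle h,(A+V)h\rangle=\gamma\|h\|_{2p}^2-\mathcal E(h)\ge\lambda .$$

The kernel $T=e^{t(A+V)}$ is symmetric and nonnegative. The law of $\|l_t\|_p$ does not depend on the starting point. So Hölder's inequality gives, for every $x$,
$$\sum_yT(x,y)=\mathbb E_xe^{\langle V,l_t\rangle}\le\mathbb Ee^{\gamma\|l_t\|_p}.$$
Apply Jensen's inequality to the spectral measure of $A+V$ associated with $h$. This gives the first inequality in
$$e^{\lambda t}\le\langle h,Th\rangle\le\sum_{x,y}T(x,y)\,\frac{h(x)^2+h(y)^2}{2}\le\mathbb Ee^{\gamma\|l_t\|_p}.$$
Since $\|l_t\|_p\le t$, we may let $\gamma\downarrow K_\lambda$. ∎

## 4. The Sobolev constant

**Lemma 3.** *Assume (S) and $\nu<1$. Then $0<\rho<\infty$, and $K_\lambda\sim\rho\lambda^{1-\nu}$ as $\lambda\downarrow0$.*

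*Proof.* **The continuum constant.** Every nonzero $g\in L^2\cap L^{2p}$ is a multiple of $\eta^{d/2}f(\eta\,\cdot)$ for some $\eta>0$ and some $f$ with $\|f\|_{L^2}=\|f\|_{L^{2p}}=1$. This dilation preserves the $L^2$ norm, multiplies $\mathcal D$ by $\eta^\alpha$, and multiplies $\|\cdot\|_{L^{2p}}^2$ by $\eta^{d/q}=\eta^{\alpha\nu}$. Hence
$$\inf_{g\neq0}\frac{\lambda\|g\|_{L^2}^2+\mathcal D(g)}{\|g\|_{L^{2p}}^2}=\inf_{\eta>0}\frac{\lambda+\chi\eta^\alpha}{\eta^{\alpha\nu}}=\rho\lambda^{1-\nu}.\tag{11}$$
In particular $\rho<\infty$. By the Hausdorff–Young and Hölder inequalities,
$$\|g\|_{L^{2p}}^2\le\big\||\hat g|^2\big\|_{L^{p/(2p-1)}}\le\big\|(1+\sigma|\omega|^\alpha)^{-1}\big\|_{L^q}\,\big(\|g\|_{L^2}^2+\mathcal D(g)\big).$$
The $L^q$ norm is finite because $\alpha q>d$. Thus $\rho>0$.

Functions with $\hat g\in C_c^\infty$ are dense for the norm $(\|g\|_{L^2}^2+\mathcal D(g))^{1/2}$, which controls $\|g\|_{L^{2p}}$ by the last display. So the infimum in (11) may be restricted to such functions.

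**Upper bound on $K_\lambda$.** Fix $g\ne0$ with $\hat g\in C_c^\infty$. Put $\eta=\lambda^{1/\alpha}$ and $h(x)=\eta^{d/2}g(\eta x)$ for $x\in\mathbb Z^d$. For small $\lambda$ the function $\eta^{-d/2}\hat g(\cdot/\eta)$ is supported in $Q$, and by Fourier inversion it equals $\hat h$ there. As $\lambda\downarrow0$, therefore,
$$\|h\|_2=\|g\|_{L^2},\qquad \mathcal E(h)=\int\psi(\eta\omega)|\hat g(\omega)|^2d\omega\sim\lambda\mathcal D(g),\qquad\|h\|_{2p}^2\sim\lambda^\nu\|g\|_{L^{2p}}^2 .$$
The last relation is the convergence of Riemann sums, valid because $g$ is a Schwartz function. Optimizing over $g$, and using (11) with $\lambda=1$, gives $\limsup_{\lambda\downarrow0}\lambda^{\nu-1}K_\lambda\le\rho$.

**Lower bound on $K_\lambda$.** Fix $\varepsilon>0$. Choose $\delta\in(0,\frac12)$ such that $\sigma|\omega|^\alpha\le(1+\varepsilon)\psi(\omega)$ on the ball $B=\{|\omega|\le\delta\}$. Let $h\in\ell^2$ satisfy $\lambda\|h\|_2^2+\mathcal E(h)=1$, and define the real-valued function
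$$g(x)=\int_B\hat h(\omega)e^{2\pi ix\cdot\omega}d\omega,\qquad x\in\mathbb R^d .$$
Since $\hat g=\mathbf 1_B\hat h$, we have $\lambda\|g\|_{L^2}^2+\mathcal D(g)\le1+\varepsilon$. By (11),
$$\|g\|_{L^{2p}}^2\le\frac{1+\varepsilon}{\rho\lambda^{1-\nu}} .$$

Now $\int_Q\sum_{x\in\mathbb Z^d}|g(x+y)|^{2p}\,dy=\|g\|_{L^{2p}}^{2p}$. So for some $y\in Q$ the sequence $k(x)=g(x+y)$ satisfies $\|k\|_{2p}\le\|g\|_{L^{2p}}$. Its Fourier transform on $Q$ is $e^{2\pi iy\cdot\omega}\mathbf 1_B\hat h$. By (1) and $\alpha\le2$,
$$\big|1-e^{2\pi iy\cdot\omega}\mathbf 1_B(\omega)\big|^2\le\max(\pi^2d,\delta^{-2})\,|\omega|^2\le C_\delta\,\psi(\omega)\qquad(\omega\in Q),$$
with $C_\delta$ independent of $y$, $h$ and $\lambda$. Hence
$$\|h-k\|_{2p}^2\le\|h-k\|_2^2\le C_\delta\,\mathcal E(h)\le C_\delta .$$
Use $\|h\|_{2p}\le\|k\|_{2p}+\|h-k\|_{2p}$ and take the supremum over $h$ to obtain
$$K_\lambda^{-1/2}\le\Big(\frac{1+\varepsilon}{\rho\lambda^{1-\nu}}\Big)^{1/2}+C_\delta^{1/2}.$$
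Since $\nu<1$, the second term is negligible as $\lambda\downarrow0$. Thus $\liminf_{\lambda\downarrow0}\lambda^{\nu-1}K_\lambda\ge\rho/(1+\varepsilon)$, and $\varepsilon$ is arbitrary. ∎

## 5. Proof of Theorem 1

Lemma 3 shows that $0<\chi<\infty$. Write $\beta=\beta_t$ and
$$v_t=\frac{t}{\beta^\alpha},\qquad Y_t=\frac{\beta^{d/q}}{t}\|l_t\|_p,\qquad\Lambda_t(\theta)=\frac1{v_t}\log\mathbb Ee^{\theta v_tY_t}.$$
In all three cases $v_t\to\infty$. Statement (2) says that $\Lambda_t(\theta)\to(\theta/\rho)^{1/(1-\nu)}$.

**Exponential moments.** Fix $a>0$ and take $\lambda=a\beta^{-\alpha}$. Then $\lambda t=av_t$, and Lemma 3 gives
$$K_\lambda\sim\rho a^{1-\nu}\beta^{d/q-\alpha}.$$
Split the integral defining $G_\lambda$ at $|\omega|=1/\beta$. By (1),
$$G_\lambda\le C\beta^{\alpha-d}+C\int_{1/\beta}^{\sqrt d}s^{d-1-\alpha}ds=\begin{cases}O(\beta^{\alpha-d})&\text{if }d<\alpha,\\ O(\log\beta)&\text{if }d=\alpha,\\ O(1)&\text{if }d>\alpha.\end{cases}$$
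In each case the hypothesis on $\beta$ gives $\beta^dG_\lambda/t\to0$. So, for fixed $\varepsilon$, the last term of (4) is
$$O\big(\beta^{d/q-\alpha}t^{1/p}G_\lambda^{1/q}\big)=O\big(v_t\,(\beta^dG_\lambda/t)^{1/q}\big)=o(v_t).$$

If $\theta<\rho a^{1-\nu}$, then (4) with $\varepsilon$ small enough yields $\limsup_t\Lambda_t(\theta)\le a$. If $\theta>\rho a^{1-\nu}$, then (5) yields $\liminf_t\Lambda_t(\theta)\ge a$. Letting $a$ tend to $(\theta/\rho)^{1/(1-\nu)}$ from each side proves (2) for $\theta>0$. The case $\theta=0$ is trivial.

**Tails.** By Jensen's inequality, $\theta\,\mathbb EY_t\le\Lambda_t(\theta)$ for all real $\theta$. For $\theta>0$ this gives $\limsup_t\mathbb EY_t\le\theta^{-1}(\theta/\rho)^{1/(1-\nu)}$, and letting $\theta\downarrow0$ shows that $\mathbb EY_t\to0$. For $\theta<0$ we have $\theta\,\mathbb EY_t\le\Lambda_t(\theta)\le0$, so $\Lambda_t(\theta)\to0$.

Thus $\Lambda_t$ converges on all of $\mathbb R$ to the differentiable function $\Lambda(\theta)=(\theta_+/\rho)^{1/(1-\nu)}$, and the Gärtner–Ellis theorem applies. For $y\ge0$ the rate function is
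$$\Lambda^*(y)=\sup_{a\ge0}\big(\rho y\,a^{1-\nu}-a\big)=\nu(1-\nu)^{(1-\nu)/\nu}(\rho y)^{1/\nu}=\chi\,y^{1/\nu}.$$
It is continuous and increasing on $[0,\infty)$, so $v_t^{-1}\log\mathbb P(Y_t\ge y)\to-\chi y^{1/\nu}$.

The event in (3) is $\{Y_t\ge\theta^{1/p}\}$, and $1/(p\nu)=\alpha/(d(p-1))$. This proves (3). ∎

**Remark.** Inequality (4) also gives the upper bounds in the critical and supercritical cases $d\ge\alpha q$, which were obtained in [C, L1] through the isomorphism theorem. In these cases $d>\alpha$, so $\sup_\lambda G_\lambda<\infty$ under (S). Put $K_0=\inf_{h\ne0}\mathcal E(h)/\|h\|_{2p}^2$, so that $K_0\le K_\lambda$. Taking $\lambda=1/t$ in (4) and applying Markov's inequality gives, for $t\ge1$ and $m>0$,
$$\mathbb P(\|l_t\|_p\ge m)\le\exp\big(-(1-\varepsilon)^2K_0\,m+C_\varepsilon t^{1/p}\big).$$
Hence $\limsup_t m_t^{-1}\log\mathbb P(\|l_t\|_p\ge m_t)\le-K_0$ whenever $m_t\gg t^{1/p}$.

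## References

[B] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[BK] M. Becker and W. König, Self-intersection local times of random walks: exponential moments in subcritical dimensions, *Probab. Theory Related Fields* 154 (2012), 585–605.

[BLR] M. Benaïm, M. Ledoux and O. Raimond, Self-interacting diffusions, *Probab. Theory Related Fields* 122 (2002), 1–41.

[C] F. Castell, Large deviations for intersection local times in critical dimension, *Ann. Probab.* 38 (2010), 927–953.

[CBL] N. Cesa-Bianchi and G. Lugosi, *Prediction, Learning, and Games*, Cambridge University Press, 2006.

[Ch] X. Chen, *Random Walk Intersections: Large Deviations and Related Topics*, American Mathematical Society, 2010.

[CL] X. Chen and W. V. Li, Large and moderate deviations for intersection local times, *Probab. Theory Related Fields* 128 (2004), 213–254.

[CLM] F. Castell, C. Laurent and C. Mélot, Exponential moments of self-intersection local times of stable random walks in subcritical dimensions, arXiv:1205.4917 (2012).

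[CLR] X. Chen, W. V. Li and J. Rosen, Large deviations for local times of stable processes and stable random walks in 1 dimension, *Electron. J. Probab.* 10 (2005), 577–608.

[DV] M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, *Comm. Pure Appl. Math.* 28 (1975), 1–47.

[DZ] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[K] W. König, Upper tails of self-intersection local times of random walks: survey of proof techniques, arXiv:1011.3125 (2010).

[L1] C. Laurent, Large deviations for self-intersection local times of stable random walks, *Stochastic Process. Appl.* 120 (2010); arXiv:1003.6060.

[L2] C. Laurent, Large deviations for self-intersection local times in subcritical dimensions, *Electron. J. Probab.* 17 (2012), no. 21, 1–20.

[P] J. Park, Asymptotics of Brownian occupation measures with unusually large intersections, arXiv:2604.08127 (2026).

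[ST] C. Sabot and P. Tarrès, Inverting Ray–Knight identity, *Probab. Theory Related Fields* 165 (2016), 559–580.
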